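\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\au}{\,\mbox{AU}}
\newcommand{\artanh}{\mathop{\rm artanh}}

\begin{document}
\title{Stability limit on a gravitational Pioneer 10/11 anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational models of the Pioneer anomaly let the strength of gravity run with distance, and
orbital fits test such models one profile at a time. We determine how much running a stable
solution of the field equations can have. For Einstein gravity with any number of scalar fields
and an arbitrary potential, we derive a fully relativistic inequality that bounds the variation of
the fields across one spherical shell by their variation across any shell inside it. The constant
is explicit and is the best possible. For a Brans--Dicke field with any potential, and unscreened
planets, the Cassini experiment and the inverse square law out to Saturn then limit the mean
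sunward anomaly between 20 and 70 AU to $0.35\times10^{-8}\,{\rm cm\,s^{-2}}$, or 4\% of the
Pioneer value. With the repulsive field of scalar-tensor-vector gravity included, and tuned at will
against the scalar force, the limit between 40 and 70 AU is 24\% of that value.
\end{abstract}

\section{Introduction}

Doppler tracking of Pioneer 10 and 11 between 20 and 70 astronomical units (AU) from the Sun
indicated an unmodelled sunward acceleration~\cite{Anderson}
\begin{equation}\label{aP}
a_P=(8.74\pm1.33)\times10^{-8}\,{\rm cm\,s^{-2}}.
\end{equation}
Brownstein and Moffat~\cite{BM} fitted it in scalar-tensor-vector gravity (STVG)~\cite{Moffat},
where Newton's constant $G$ and the coupling $\omega$ and mass $\mu=1/\lambda$ of a vector field
are dynamical scalars. They did not solve the scalar field equations. Instead they chose a running
with distance that switches the anomaly on near Saturn.

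Their profile was soon found to conflict with the motion of the giant planets~\cite{Iorio}. For a
constant acceleration beyond $20\au$, the INPOP08 ephemeris allows at most $0.25a_P$~\cite{Fienga},
and trans-Neptunian objects give a null result with a standard error of $0.16a_P$~\cite{Wallin}.
Voyager ranging constrains the force more tightly, but only at the orbits of Uranus and
Neptune~\cite{Anderson95}. The anomaly itself is now attributed to thermal recoil. The thermal
model accounts for about 80\% of it, with an uncertainty of $0.26a_P$, and leaves no significant
residual~\cite{Turyshev}.

These results leave open the theoretical question raised by Ref.\,\cite{BM}. The scalar potential
is a free function, and it can be adjusted so that any smooth attractive force profile solves the
static field equation. How large an anomaly can such a theory produce in the outer solar system
while remaining hidden in the inner part? We shall answer this by requiring the solution to be
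stable.

The closest earlier work is mathematical. For one scalar field in flat space, Cabr\'e and
Capella~\cite{CC} showed that the potential drops out of the stability condition for perturbations
proportional to the radial derivative of the field. Villegas~\cite{Villegas} deduced that a bounded
stable solution outside a ball in three dimensions approaches its limit at least as fast as
$r^{1/2-\sqrt2}$, and that this exponent is optimal. His prefactor depends on the solution and is
not optimized. We borrow the choice of perturbation, and the exponent below is his. In related
work, Nicolis~\cite{Nicolis} limited scalar excursions by their gravitational back-reaction, and
Burrage {\it et al}~\cite{Burrage} extended Derrick's theorem to fields with sources.

We show that the potential still drops out in general relativity, with full back-reaction and any
number of fields. We then find the optimal constant relating any two shells, \Eref{main}. This
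constant turns a measurement near the Sun into a limit on the acceleration at all larger
distances, valid for every potential.

\section{Field Equations and the Weak Field Acceleration}

We set $c=1$ and use the Einstein frame action~\cite{DEF}
\begin{equation}\label{action}
\fl S=\frac{1}{16\pi G_0}\int d^4x\sqrt{-g}\,\Bigl[{\cal R}
-2g^{\mu\nu}\partial_\mu\phi\cdot\partial_\nu\phi-4V(\phi)\Bigr]+S_M[A^2(\phi)g_{\mu\nu}].
\end{equation}
Here $\phi$ has any number of components, the dot denotes a smooth positive definite metric on
field space, and $V$ is any smooth function, of either sign. Outside a static spherical source,
\begin{equation}
ds^2=-e^{2\nu}dt^2+N^{-1}dr^2+r^2d\Omega^2,
\end{equation}
with $N>0$, and with $\nu\to0$ and $N\to1$ at infinity. Let a prime denote $d/dr$ and define
\begin{equation}
\fl u=|\phi'|,\qquad \sigma=e^\nu/\sqrt N,\qquad P=r^2\sigma N,\qquad b=(1+N)/r-2rV.
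\end{equation}
The field equations are
\begin{eqnarray}
rN'=1-N-r^2(Nu^2+2V),\label{E1}\\
2rN\nu'=1-N+r^2(Nu^2-2V),\label{E2}\\
ND\phi'+b\phi'=\nabla V,\label{E3}
\end{eqnarray}
where $\nabla$ is the field space covariant derivative and $D$ is its restriction to the curve
$\phi(r)$. The difference of the first two equations, and the $tt$ Ricci equation, give
\begin{equation}\label{E4}
\sigma'/\sigma=ru^2,\qquad (P\nu')'=-2r^2\sigma V.
\end{equation}

With ghost-free signs for its kinetic terms, the scalar sector of STVG has the form
\eref{action}, with $A^2=G/G_0$ and
\begin{equation}
d\phi\cdot d\phi=\frac{3+16\pi}{4}(d\ln G)^2+4\pi\,d\omega^2+4\pi(d\ln\mu)^2.
\end{equation}
A Maxwell--Proca field obeys the null energy condition, so it can only increase $\sigma'/\sigma$.
Hence $r\sigma'/\sigma\ge4\pi(d\ln\mu/d\ln r)^2$ in STVG. The running of Ref.\,\cite{BM},
$\mu\propto[1-\exp(-r/4.6\au)]^4$, has $d\ln\mu/d\ln r=3.58$ at $1\au$, and would require
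$r\sigma'/\sigma>160$ there. It is therefore not a weak field solution for any potentials.

For the solar system we work to Newtonian order, in which the metric and the scalars depart from
their asymptotic values at first order in $G_0M/r$. Then $\omega$ and $\mu$ are constants in the
vector field equation. The three scalars of STVG have separate potentials, and only the one
associated with $G$ exerts a force. With $\ln A=\beta\phi$, it obeys
\begin{equation}\label{poisson}
\phi''+\frac2r\phi'=\frac{dV}{d\phi}+4\pi G_0\beta\rho,
\end{equation}
where $\rho$ is the density of matter. We leave the constant $\beta$ free and do {\it not}
linearize $V$. The acceleration of a test particle is
\begin{equation}\label{acc}
a(r)=-\frac{G_0M}{r^2}\,[1+\epsilon(r)-\alpha(r)],
\end{equation}
where
\begin{equation}\label{eps}
\epsilon(r)=\frac{\beta r^2\phi'}{G_0M},\qquad \alpha(r)=\alpha_0(1+\mu r)e^{-\mu r}.
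\end{equation}
The constant $\alpha_0\ge0$ is the strength of the vector repulsion, and $0\le\alpha(r)\le\alpha_0$.
Setting $\alpha_0=0$ gives Brans--Dicke theory with an arbitrary potential. All the functional
freedom lies in $\epsilon(r)$.

\section{Stability and the Maximal Running}

In this section we use the full equations of the action \eref{action}, without the vector field.
We consider a smooth solution with non-constant $\phi$ in a matter-free region $r\ge r_1$.

Let $\chi(r,t)$ be a radial perturbation of $\phi$ at fixed area radius $r$. The $tr$ Einstein
equation gives $\delta N=-2rN\phi'\cdot\chi$, so that $\delta b=\delta N/r-2r\nabla V\cdot\chi$.
Inserting these in the linearized wave equation and using \Eref{E3}, we obtain
\begin{equation}
e^{-2\nu}\partial_t^2\chi=(r^2\sigma)^{-1}D(PD\chi)-{\cal M}\chi,
\end{equation}
\begin{eqnarray}
\fl {\cal M}\chi=\nabla_\chi\nabla V-N\,{\rm Riem}(\chi,\phi')\phi'
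+2r[(\phi'\cdot\chi)\nabla V+(\nabla V\cdot\chi)\phi']\nonumber\\
-2(1-2r^2V)(\phi'\cdot\chi)\phi',
\end{eqnarray}
where Riem is the curvature of field space. For one field this is the standard radial perturbation
equation~\cite{Bronnikov}. We call the solution {\it stable} if
\begin{equation}
Q=\int\bigl(P|D\chi|^2+r^2\sigma\,\chi\cdot{\cal M}\chi\bigr)\,dr\ge0
\end{equation}
for every $\chi$ of compact support in $r>r_1$. This is the usual energy criterion: a negative $Q$
implies exponentially growing perturbations.

Take $\chi=\xi(r)\phi'$. The curvature term vanishes, and
$|D\chi|^2=u^2\xi'^2+D(\xi^2\phi')\cdot D\phi'$. Since $P'=r^2\sigma b$, an integration by parts
gives
\begin{equation}\label{Q1}
\fl Q=\int\bigl(Pu^2\xi'^2+r^2\sigma\xi^2B\bigr)dr,\qquad
B=\phi'\cdot({\cal M}\phi'-ND^2\phi'-bD\phi').
\end{equation}
The derivative of \Eref{E3} is $ND^2\phi'+bD\phi'=\nabla_{\phi'}\nabla V-N'D\phi'-b'\phi'$, whence
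\begin{equation}
B=\frac12N'(u^2)'+u^2\bigl[b'+4rV'-2(1-2r^2V)u^2\bigr].
\end{equation}
Equations \eref{E1} and \eref{E3} give
\begin{equation}
\fl b'=-2N/r^2-Nu^2-4V-2rV',\qquad V'=\frac12N(u^2)'+bu^2.
\end{equation}
Using also $N'/2+rNu^2=N\nu'$, we find
\begin{equation}
B=N\nu'(u^2)'+u^2(Nu^2-4V-2N/r^2).
\end{equation}
We integrate the $(u^2)'$ term in \Eref{Q1} by parts with the help of \Eref{E4}:
\begin{equation}
Q=\int Pu^2\biggl[\xi'^2-2\nu'\xi\xi'+\biggl(u^2-\frac{2V}{N}-\frac{2}{r^2}\biggr)\xi^2\biggr]dr.
\end{equation}
By \Eref{E2}, $u^2-2V/N=2\nu'/r-(1-N)/(Nr^2)$. Setting $\xi=e^\nu\eta$, we arrive at
\begin{equation}\label{Q}
Q=\int e^{3\nu}\sqrt N\,u^2\Bigl\{r^2\eta'^2-\bigl[(1-r\nu')^2+N^{-1}\bigr]\eta^2\Bigr\}dr.
\end{equation}
This identity is exact, and the potential does not appear in it.

By approximation, $Q\ge0$ for Lipschitz $\eta$ that vanish at $r_1$ and at large $r$. We may also
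let $\eta$ be a non-zero constant at large $r$. Indeed, a linear cutoff between $\ell$ and $2\ell$
adds at most a constant times $\int_\ell^{2\ell}u^2dr$, and this tends to zero because
$\int^\infty ru^2dr$ converges by \Eref{E4}.

It follows that $u$ never vanishes. Suppose that $u(r_*)=0$, and let $\eta$ rise linearly from 0 at
$r_*$ to 1 at $r_*+h$, being constant elsewhere. The ramp contributes $O(h)$, so $Q<0$ for small
$h$ unless $u=0$ for all $r\ge r_*$. In that case $\phi$ is constant everywhere, by uniqueness for
Equations \eref{E1} and \eref{E3}.

Now choose two shells, $r_1<r_2\le r_3<r_4$, and assume that
\begin{equation}\label{H}
0<\sqrt N\,(1-r\nu')\le1\qquad\mbox{for }r_1\le r\le r_4.
\end{equation}
This holds whenever $N\le1$ and $0<r\nu'<1$, that is, whenever the enclosed mass is non-negative
and timelike circular geodesics exist. Define an increasing radial coordinate $R$, a gradient $f$
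and a weighted path length $L$ in field space by
\begin{equation}\label{L}
\fl R=re^{-\nu},\qquad f\,dR=e^\nu N^{1/4}(1-r\nu')^{3/2}\,|d\phi|,\qquad
L(R_i,R_j)=\int_{R_i}^{R_j}f\,dR.
\end{equation}
For one field in the weak field limit, $R=r$ and $L=|\phi(r_j)-\phi(r_i)|$.

Let $R_1<R_*\le R_4$, and let $\eta(R_1)=0$ and $\eta(R_*)\ne0$. If we continue $\eta$ as a
constant beyond $R_*$, that region makes a strictly negative contribution to $Q$. Inside $R_*$, the
square bracket in \Eref{Q} is at least $2(1-r\nu')^2$ by \Eref{H}. Stability therefore requires
\begin{equation}\label{I}
\int_{R_1}^{R_*}f^2(R^2\eta_R^2-2\eta^2)\,dR>0,
\end{equation}
where the subscript denotes $d/dR$.

Let $\psi$ solve $(R^2f^2\psi_R)_R+2f^2\psi=0$ with $\psi(R_1)=0$ and $\psi_R(R_1)=1$. If $\psi_R$
had a first zero at some $R_*\le R_4$, the integral \eref{I} would vanish for $\eta=\psi$. Thus
\begin{equation}
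y=R\psi_R/\psi,\qquad g=Rf\sqrt y
\end{equation}
are positive on $(R_1,R_4]$. With an overdot for $d/d\ln R$, and $L=L(R_1,R)$, the equation for
$\psi$ gives
\begin{equation}\label{flow}
\dot g=\frac g2\biggl(1-y-\frac2y\biggr),\qquad \dot L=\frac{g}{\sqrt y}.
\end{equation}
Because $y+2/y\ge2\sqrt2$, we have between the shells
\begin{equation}\label{middle}
g(R_3)\le g(R_2)\,(R_2/R_3)^{\sqrt2-1/2}.
\end{equation}

Within each shell we compare $y$ with a positive solution $Y$ of
\begin{equation}\label{Y}
\dot Y=-\frac{(3Y+2)(1-Y)(2-Y^2)}{2+3Y^2}.
\end{equation}
The function $\Phi=\sqrt Y/(2-Y^2)$ obeys $\dot\Phi=\Phi\,(3Y-1-2/Y)/2$. Writing $s=\sqrt{y/Y}$
and using \Eref{flow}, we get
\begin{eqnarray}
\frac{d(L+\Phi g)}{d\ln R}
&=&g\biggl[\frac1{\sqrt y}+\frac\Phi2\biggl(3Y-\frac2Y-y-\frac2y\biggr)\biggr]\nonumber\\
&=&-\Phi g\,(s-1)^2\biggl[\frac1{Ys^2}+\frac{Y(s+2)}{2s}\biggr].\label{mono}
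\end{eqnarray}
So $L+\Phi g$ is monotonic whatever the profile, and it is constant when $y=Y$.

On the outer shell we take the solution with $Y(R_4)=0$. It has $0\le Y<1$ and $\Phi\ge0$, so
$L+\Phi g$ is non-increasing, and
\begin{equation}\label{outer}
L(R_3,R_4)\le F_+(R_4/R_3)\,g(R_3),\qquad F_+=\frac{\sqrt{Y_+}}{2-Y_+^2},
\end{equation}
where $Y_+=Y(R_3)$. On the inner shell we take the solution with $Y\to\infty$ as $R\to R_1$. It has
$Y>\sqrt2$ and $\Phi<0$, so $L+\Phi g$ is non-decreasing. It starts from zero, since
$g=O((R-R_1)^{-1/2})$ and $\Phi=O((R-R_1)^{3/2})$. Hence
\begin{equation}\label{inner}
L(R_1,R_2)\ge F_-(R_2/R_1)\,g(R_2),\qquad F_-=\frac{\sqrt{Y_-}}{Y_-^2-2},
\end{equation}
where $Y_-=Y(R_2)$. \Eref{Y} is integrated by partial fractions. For a shell with ratio of radii
$x>1$, the numbers $Y_+\in(0,1)$ and $Y_-\in(\sqrt2,\infty)$ are the unique roots of
\begin{eqnarray}
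\fl\ln x=\frac37\ln\Bigl(1+\frac{3Y_+}{2}\Bigr)-\ln(1-Y_+)+\frac27\ln\Bigl(1-\frac{Y_+^2}{2}\Bigr)
-\frac{8\sqrt2}{7}\artanh\frac{Y_+}{\sqrt2},\label{Yp}\\
\fl\ln x=-\frac37\ln\Bigl(Y_-+\frac23\Bigr)+\ln(Y_--1)-\frac27\ln(Y_-^2-2)
+\frac{8\sqrt2}{7}\artanh\frac{\sqrt2}{Y_-}.\label{Ym}
\end{eqnarray}

Combining Equations \eref{middle}, \eref{outer} and \eref{inner}, we obtain our main result.
{\it For every potential and every field space metric, a stable, static, spherical, asymptotically
flat solution obeying \Eref{H} satisfies}
\begin{equation}\label{main}
L(R_3,R_4)\le\frac{F_+(R_4/R_3)}{F_-(R_2/R_1)}
\biggl(\frac{R_2}{R_3}\biggr)^{\sqrt2-1/2}L(R_1,R_2).
\end{equation}

The constant cannot be lowered for any choice of the four radii. To see this, we reverse the
argument for one field in the weak field limit. Choose a smooth $y(R)>0$, equal to 1 at large $R$.
Solve \Eref{flow} for $g$, with as small an amplitude as we please, and put
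\begin{equation}\label{construct}
f=\frac{g}{R\sqrt y},\qquad\phi=-\int_R^\infty f\,dR,\qquad\frac{dV}{d\phi}=f_R+\frac{2f}{R}.
\end{equation}
Since $\phi$ is monotonic, the last equation defines a potential for which $\phi$ is a solution. At
large $R$ we have $f\propto R^{-2}$, and we can set $V=0$ there. Every radial perturbation has the
form $\eta\phi'$, and \Eref{flow} implies
\begin{equation}\label{square}
f^2(R^2\eta_R^2-2\eta^2)=f^2(R\eta_R-y\eta)^2+(g^2\eta^2/R)_R.
\end{equation}
The solution is therefore stable. Non-radial perturbations only add a positive centrifugal term.

All three inequalities become equalities if $y=Y$ on the two shells and $y=\sqrt2$ between them.
The function $1/Y$ is smooth at $R_1$, with unit slope in $\ln R$, so $f$ is smooth and positive
there. We smooth the jumps of $y$ at $R_2$ and $R_3$ over intervals of length $h$, and join $y$
smoothly to 1 beyond $R_4-h$. As $h\to0$, the ratio of the two sides of \Eref{main} tends to one.

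\Eref{flow} also restricts the shape of the force. If $f\propto R^{-p}$ on a shell, then
$\dot y=-[y^2+(1-2p)y+2]$. Since $y$ must stay positive, for $0\le p\le1$ the ratio of the radii obeys
\begin{equation}
\ln x<\int_0^\infty\frac{dy}{y^2+(1-2p)y+2}.
\end{equation}
For $p=0$ this gives $x<2.5$. A scalar force that is constant from 20 to $70\au$ is thus unstable,
whatever its strength. For $p=1$, the law needed for a flat rotation curve outside a spherical
source, it gives $x<4.31$.

\section{Limit on the Pioneer Anomalous Acceleration}

We return to Newtonian order, where the vector field does not enter \Eref{poisson}, so that the
preceding results apply to $\epsilon(r)$. As in Ref.\,\cite{BM}, we treat the Sun as an isolated
static source, and planets and spacecraft as test particles.

If the field is stable in the solar interior as well, the scalar force is attractive. The source
term in \Eref{poisson} adds $-4\pi G_0\beta\int r^2\eta^2\rho'\phi'dr$ to $Q$, where $\rho'\le0$.
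If $\beta\phi'$ were negative beyond the outermost zero $r_*\ge0$ of $\phi'$, the perturbation equal
to $\phi'$ for $r>r_*$ and zero otherwise would have $Q<0$. So $\epsilon>0$, and
\begin{equation}
|\beta|\,L(r_i,r_j)=G_0M_\odot\langle\epsilon\rangle\,(r_i^{-1}-r_j^{-1}),
\end{equation}
where $\langle\,\rangle$ is the average over the shell with weight $dr/r^2$.

Ranging shows that the inner planets all respond to the same effective solar mass to about one part
in $10^8$~\cite{Talmadge}. We write it as $G_0M_\odot(1+\delta)$. Light is unaffected by the factor
$A^2$ and by the vector force, so the Shapiro delay measures $G_0M_\odot$. The post-Newtonian
parameter $\gamma$ therefore satisfies $(1+\gamma)(1+\delta)=2$, and the Cassini result
$\gamma-1=(2.1\pm2.3)\times10^{-5}$~\cite{Bertotti} gives
\begin{equation}\label{delta}
\delta=(-1.05\pm1.15)\times10^{-5}.
\end{equation}
We shall use the planets in two alternative ways. Each gives a bound of the form
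\begin{equation}\label{C}
|\beta|\,g(r_2)\le C\,(\alpha_0+\delta)\,G_0M_\odot/r_2.
\end{equation}

In case A we use only the shell swept by Mercury, with $r_1=0.3075\au$ and $r_2=0.4667\au$. The work
done between aphelion and perihelion fixes $\langle\epsilon-\alpha\rangle=\delta$, so that
$\langle\epsilon\rangle\le\alpha_0+\delta$. Nothing is assumed about the shape of the force.
\Eref{Ym} gives $Y_-=2.95$ and $F_-=0.256$, and \Eref{inner} gives
\begin{equation}
C_A=(r_2/r_1-1)/F_-=2.021.
\end{equation}

In case B we take the inverse square law to hold from Mercury to Saturn, including the gaps between
the orbits. Then $\epsilon\le\alpha_0+\delta$ from $r_1=0.3075\au$ to $r_2=10\au$. Equivalently,
$f\le q/r^2$ with $|\beta|q=(\alpha_0+\delta)G_0M_\odot$. We integrate \Eref{square} with
$\eta=r(r-r_1)$, for which $r^2\eta'^2-2\eta^2\ge0$ and $(\eta'/r^2)'=-2\eta/r^4$:
\begin{equation}
\frac{g^2\eta^2}{r}\bigg|_{r_2}\le q^2\int_{r_1}^{r_2}\frac{r^2\eta'^2-2\eta^2}{r^4}\,dr
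=\frac{q^2\eta\eta'}{r^2}\bigg|_{r_2}.
\end{equation}
This gives
\begin{equation}
C_B=\sqrt{(2r_2-r_1)/(r_2-r_1)}=1.425.
\end{equation}

By \Eref{acc}, the anomalous sunward acceleration is $G_0M_\odot(\epsilon-\alpha-\delta)/r^2$. Its
mean over $r_3\le r\le r_4$ is
$\bar a=G_0M_\odot\langle\epsilon-\alpha-\delta\rangle/(r_3r_4)$. Equations \eref{middle},
\eref{outer} and \eref{C} give $\langle\epsilon\rangle\le K(\alpha_0+\delta)$ on this shell, where
\begin{equation}\label{K}
K=C\,\frac{r_4}{r_4-r_3}\,F_+(r_4/r_3)\biggl(\frac{r_3}{r_2}\biggr)^{3/2-\sqrt2}.
\end{equation}
Since $\alpha(r)\ge0$, we obtain for every potential
\begin{equation}\label{limit}
\bar a\le\frac{G_0M_\odot}{r_3r_4}\,\bigl[K\alpha_0+(K-1)\delta\bigr].
\end{equation}
The exponent $3/2-\sqrt2=0.086$ is small, so $K$ grows very slowly with distance.

\begin{table}[ht]
\caption{The factor $K$ from Equations \eref{Yp} and \eref{K}, and the limit \eref{limit} for
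$\alpha_0=0$. We use $G_0M_\odot/{\rm AU}^2=0.593\,{\rm cm\,s^{-2}}$ and
$\delta=1.25\times10^{-5}$, the central value of \Eref{delta} plus two standard deviations. In the
units of the last two columns, $a_P=8.74$.}
\label{limits}
\begin{tabular}{@{}l|cc|cc|cc}
\br
$r_3$--$r_4$ & $Y_+$ & $F_+$ & \multicolumn{2}{c|}{$K$} &
\multicolumn{2}{c}{$\bar a_{\max}\ (10^{-8}\,{\rm cm\,s^{-2}})$}\\
(AU) & & & A & B & A & B\\
\mr
20--70    & 0.893 & 0.786 & 3.07 & 1.66 & 1.10   & 0.35\\
40--70    & 0.703 & 0.557 & 3.85 & 2.09 & 0.75   & 0.29\\
100--200  & 0.763 & 0.616 & 3.95 & 2.14 & 0.11   & 0.042\\
500--1000 & 0.763 & 0.616 & 4.53 & 2.46 & 0.0052 & 0.0022\\
\br
\end{tabular}
\end{table}

\Tref{limits} lists the limits without a vector force. Over 20--$70\au$ they are $0.13a_P$ in case
A and $0.04a_P$ in case B. The latter is six times smaller than the ephemeris limit for a constant
acceleration~\cite{Fienga}, and eight times smaller than twice the standard error from
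trans-Neptunian objects~\cite{Wallin}. Those limits assume a profile but no field theory. Ours
assumes a class of field theories but no profile, and it extends to distances that no spacecraft
has reached.

Case B is close to the best that its inputs allow. Take $y=2$ for all $r\le10\au$ in
\Eref{construct}, and the optimal $y$ outside. Then $V$ is constant for all field values reached
within $10\au$, and the force there is exactly inverse square. \Eref{square} proves stability down
to the centre, where its boundary term vanishes. This solution has $C=\sqrt2$, and its mean anomaly
over 20--$70\au$ comes within about 2\% of the limit.

In STVG a larger scalar force could be hidden from Cassini by cancelling it against the vector
force, so we need a separate limit on $\alpha_0$. If the vector charge is baryon number, tests of
the equivalence principle~\cite{Touboul} make the long range vector force negligible, and
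\Tref{limits} applies. It also applies if $\lambda<10^6$\,km, for then
$\alpha(r)<10^{-18}\alpha_0$ beyond $r_1$.

There remains a vector field of longer range whose charge is proportional to mass. Then $\alpha_0$
is the same for the Earth and the Sun, and it can be measured with clocks, as for other non-metric
forces~\cite{Hughes}. A clock records the proper time of $A^2g_{\mu\nu}$, which contains the scalar
potential but not the vector potential, whereas its orbit responds to both. The redshift thus
exceeds the value inferred from the orbit by the fraction $\alpha_0$, independently of $V$. The
eccentric Galileo satellites give~\cite{Delva}
\begin{equation}
\alpha_0=(0.19\pm2.48)\times10^{-5}.
\end{equation}
We combine this with \Eref{delta}, adding the errors in quadrature, for the range 40--$70\au$ of
the Pioneer 10 data in Ref.\,\cite{Anderson}. In units of $10^{-8}\,{\rm cm\,s^{-2}}$, the right
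side of \Eref{limit} is $-0.48\pm2.14$ in case A and $-0.16\pm1.13$ in case B. At two standard
deviations,
\begin{equation}
\bar a\le0.43\,a_P\quad\mbox{(A)},\qquad \bar a\le0.24\,a_P\quad\mbox{(B)}.
\end{equation}
These numbers are comparable with the limits for a constant acceleration, but they hold for every
scalar potential, every vector range and any cancellation between the two forces.

\section{Conclusions}

An arbitrary scalar potential does not permit an arbitrary running of the strength of gravity. The
stability condition takes the potential-independent form \eref{Q} in general relativity, and it
leads to the optimal inequality \eref{main} between any two shells. For a Brans--Dicke field with
any potential, the mean sunward anomaly between 20 and $70\au$ is at most 4\% of the Pioneer value
if the inverse square law holds out to Saturn, and at most 13\% if only Mercury's shell is used.

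The running fitted in Ref.\,\cite{BM} is not a weak field solution of STVG, and no other choice of
potentials gives a stable solution at Newtonian order that produces the anomaly and passes the
Cassini and redshift tests. This conclusion uses neither the thermal model nor any observation
beyond Saturn, and it independently supports a non-gravitational origin of the anomaly.

The inequality \eref{main} is exact for the action \eref{action}, while the vector field and the
numerical limits have been treated at Newtonian order for an isolated Sun. The limits do not cover
non-quadratic kinetic terms, a matter coupling $\beta$ that varies appreciably across the solar
system, mixing with further scalars that do not couple to matter, or screening that makes planets
fall differently from spacecraft. Since \Eref{limit} is linear in $\delta$ and $\alpha_0$, better
time delay and clock experiments near the Sun and the Earth will tighten it throughout the outer
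solar system.

\Bibliography{99}
\bibitem{Anderson} Anderson J D, Laing P A, Lau E L, Liu A S, Nieto M M and Turyshev S G 2002
{\it Phys. Rev.} D {\bf 65} 082004 ({\it Preprint} gr-qc/0104064)
\bibitem{BM} Brownstein J R and Moffat J W 2006 {\it Class. Quantum Grav.} {\bf 23} 3427
({\it Preprint} gr-qc/0511026)
\bibitem{Moffat} Moffat J W 2006 {\it J. Cosmol. Astropart. Phys.} JCAP03(2006)004
({\it Preprint} gr-qc/0506021)
\bibitem{Iorio} Iorio L 2006 {\it Preprints} gr-qc/0608101 and gr-qc/0610050
\bibitem{Fienga} Fienga A {\it et al} 2009 Gravity tests with INPOP planetary ephemerides
({\it Preprint} 0906.3962)
\bibitem{Wallin} Wallin J F, Dixon D S and Page G L 2007 {\it Astrophys. J.} {\bf 666} 1296
({\it Preprint} 0705.3408)
\bibitem{Anderson95} Anderson J D {\it et al} 1995 {\it Astrophys. J.} {\bf 448} 885
\bibitem{Turyshev} Turyshev S G, Toth V T, Kinsella G, Lee S-C, Lok S M and Ellis J 2012
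{\it Phys. Rev. Lett.} {\bf 108} 241101 ({\it Preprint} 1204.2507)
\bibitem{CC} Cabr\'e X and Capella A 2004 {\it C. R. Math. Acad. Sci. Paris} {\bf 338} 769
\bibitem{Villegas} Villegas S 2014 Dichotomy of stable radial solutions of $-\Delta u=f(u)$ outside
a ball ({\it Preprint} 1404.1722)
\bibitem{Nicolis} Nicolis A 2008 On super-Planckian fields at sub-Planckian energies
({\it Preprint} 0802.3923)
\bibitem{Burrage} Burrage C, Elder B, Millington P, Saadeh D and Thrussell B 2021 Fifth-force
screening around extremely compact sources ({\it Preprint} 2104.14564)
\bibitem{DEF} Damour T and Esposito-Far\`ese G 1992 {\it Class. Quantum Grav.} {\bf 9} 2093
\bibitem{Bronnikov} Bronnikov K A, Fabris J C and Zhidenko A 2011 {\it Eur. Phys. J.} C {\bf 71} 1791
\bibitem{Talmadge} Talmadge C, Berthias J-P, Hellings R W and Standish E M 1988
{\it Phys. Rev. Lett.} {\bf 61} 1159
\bibitem{Bertotti} Bertotti B, Iess L and Tortora P 2003 {\it Nature} {\bf 425} 374
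\bibitem{Touboul} Touboul P {\it et al} 2022 {\it Phys. Rev. Lett.} {\bf 129} 121102
\bibitem{Hughes} Hughes R J 1990 {\it Phys. Rev.} D {\bf 41} 2367
\bibitem{Delva} Delva P {\it et al} 2018 {\it Phys. Rev. Lett.} {\bf 121} 231101
({\it Preprint} 1812.03711)
\endbib
\end{document}
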